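\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\Sn{\mathbb{S}_n}
\def\LGtree{{\mathcal{LGT}ree}}
\def\St{{\mathcal S}t}
\def\Fat{{}^{\rm Fat}}
\def\Step{{\mathcal S}tep}
\def\C{{\mathcal C}}
\def\Z{{\mathcal Z}}
\def\Conf{{\rm Conf}}
\def\del{\partial}

\begin{document}

\title[Alternation vs.\ direction]
{Alternation vs.\ Direction: A direct comparison of the stabilized
arc operads with the little $k$--cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kaufmann's theorem that his stabilized
operad of foliated surfaces is an $E_\infty$ operad filtered by
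$E_k$ operads. The $k$--th stage is linked to the little $k$--cubes
by one explicit suboperad of their product, whose two projections
are homotopy equivalences. No recognition principle, complete graph
operad or homotopy colimit is needed. The idea is to match the
$m$--th alternation between two families of arcs with the $m$--th
direction in which two cubes can be separated.
\end{abstract}

\maketitle

\section*{Introduction}

Weighted arcs on surfaces form an operad \cite{KLP}, and in genus
zero this operad contains a model of the little discs. Kaufmann
\cite{K} discovered that higher genus supplies the little cubes of
every dimension, once handles that miss the arcs are disregarded.
His main theorem \cite[Theorem 3.7]{K} says that the resulting
operad $\Fat\St\LGtree$ is an $E_\infty$ operad and that the stages
$\Fat\St\LGtree_k$ of its filtration are $E_k$ operads.

His proof derives normal forms for arc families, decomposes the
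operad over Berger's complete graph operad, and then applies the
Berger--Fiedorowicz recognition principle \cite[Theorem 1.16]{Be}.
McClure and Smith treat their closely related operads by the same
method \cite{MS2}. Much of the work lies in the recognition
principle. Beuckelmann and Moerdijk \cite{BM} found the existing
comparison of complete graphs with little cubes to be incomplete,
and their account is the most economical complete one that we know.
It replaces each of the two topological operads by a homotopy
colimit, over the complete graphs on one side and over the extended
complete graphs of \cite{BFV} on the other. These replacements are
justified by Reedy cofibrancy and by hypercovers, and the two
operads of graphs are then compared by Quillen's Theorem A and an
analysis of cycles. Schlichtkrull \cite{Sch} has since proved a
stronger form of the last comparison.

One may ask whether surfaces and cubes can be compared without these
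intermediaries. We show that they can. Two inputs of a surface are
kept apart by a bound $m$ on the number of times their arcs
alternate. Two little cubes are kept apart by a hyperplane
perpendicular to the $m$--th axis, for some $m$. Call a surface and
a configuration of cubes compatible if every two inputs are kept
apart in both with the same $m$ and in the same order. The
compatible pairs form an operad $\Z_k$, and the projections
\[
\Fat\St\LGtree_k\longleftarrow \Z_k\longrightarrow \C_k
\]
are equivalences, where $\C_k$ is the operad of little $k$--cubes.
The proof consists of two stepwise linear contractions and an
elementary lemma on subsets of a product.

The normal forms can be avoided as well. Instead of removing handles
until a surface is minimal, we add handles until the complement of
the arcs is connected. The classification of surfaces then shows
that a stable class is just a step function on an interval.

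From \cite{K} we take only definitions. Besides the classification
of surfaces, the proof quotes two standard facts: homotopy
equivalences can be glued along open covers, and passing from little
cubes to their centers is a homotopy equivalence. We obtain the
theorem for all $k$, with the $0$--terms included.

We proceed as follows. The first section recalls the operad and its
filtration. The second identifies it with an operad of step
functions. The third introduces $\Z_k$ and proves the theorem, which
is Theorem \ref{main} below.

\section*{Acknowledgments}

Several ingredients are borrowed. Cells indexed by sequences and
filtered by alternations come from McClure--Smith \cite{MS1,MS2} and
Berger--Fresse \cite{BF}, and Salvatore \cite{Sa} describes cacti by
partitions of a circle. Kaufmann related his operad to sequences in
\cite[\S4.4]{K}, and Medina-Mardones \cite{MM} proved the
isomorphism conjectured there. Proposition \ref{iso} is a version of
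this identification with gaps. The contraction in Lemma
\ref{overstep} is the one used for Berger's cells of cubes
\cite{Be,BFV}, with the axes in reverse order. The one in Lemma
\ref{overpoint} is the familiar contraction of sequences by
prefixing a letter, cf.\ \cite{MS1}. Lemma \ref{relation} is in the
spirit of the theorems of Dowker \cite{Dow} and Quillen \cite{Q} on
relations. Comparing operads through their product goes back to May
\cite{May}, and suboperads of a product of operads of posets appear
in \cite[\S3]{BM}. The definition of $\Z_k$ exploits the
self--duality of the complete graph posets, which is recorded in
\cite[\S2]{Sch}. We have not found $\Z_k$ itself, or the resulting
direct comparison, in the literature.

\section{Reviewing the stabilized arc operad}

We recall the definitions of \cite[\S\S1, 2.3, 2.5, 3.2]{K}. All
spaces are compactly generated, and contractible spaces are
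non--empty. An \emph{equivalence} is a map of operads which is a
homotopy equivalence in each arity; see also Remark
\ref{equivariant}. An operad with free symmetric group actions is an
$E_k$ operad if a chain of equivalences joins it to $\C_k$, and an
$E_\infty$ operad if its spaces are contractible.

\subsection{Spaces of arcs with gaps}

An \emph{arc system} of arity $n\geq0$ is a compact connected
oriented surface $F$ with boundary circles $\del_0,\dots,\del_n$, a
marked point on each circle, and disjoint arcs $e_1,\dots,e_r$
avoiding the marked points. The arc $e_a$ runs from $\del_0$ to a
circle $\del_{u_a}$ with $u_a\neq0$, and each of $1,\dots,n$ occurs
in the \emph{sequence} $u=u_1\cdots u_r$. The arcs are numbered in
the order in which they meet $\del_0$, starting at the marked point
and following the boundary orientation. We require the system to be
\emph{linear}: on each $\del_i$ with $i\neq0$, starting at the marked
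point and going against the boundary orientation, the arcs are again
met in increasing order.

A \emph{weighting} is a tuple
$(\gamma_0,w_1,\gamma_1,\dots,w_r,\gamma_r)$ of non--negative numbers
with sum $1$ such that $\sum_{u_a=i}w_a>0$ for $i=1,\dots,n$. Here
$w_a$ is the weight of $e_a$, and $\gamma_{a-1},\gamma_a$ are the
gaps before and after it. The space $\Fat\LGtree(n)$ is the quotient
of the disjoint union of all spaces of weightings by the following
identifications.
\begin{itemize}
\item[i)] Systems are identified along orientation preserving
homeomorphisms that respect all the data.
\item[ii)] An arc of weight zero may be deleted, the adjacent gaps
being added.
\item[iii)] If $\gamma_a=0$ and $e_a,e_{a+1}$ cut off a rectangle
without marked points, the two arcs may be merged, their weights
being added.
\end{itemize}
Thus weights and gaps serve as barycentric coordinates. This is the
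topology of \cite[\S1.1]{K}, whose extension to gaps is left implicit
there. For $n>0$, the elements without gaps form $\LGtree(n)$.

\subsection{Gluing}

Think of $e_a$ as a band of parallel leaves of width $w_a$. Along
$\del_0$ the bands and gaps fill an interval of length $1$, the
\emph{window} at $0$. The bands ending on $\del_i$, laid side by
side, form the window at $i$. To form $\alpha\circ_i\beta$, glue
$\del_0$ of $\beta$ to $\del_i$ of $\alpha$, scale $\beta$ so that
the two windows match, and join the leaves that meet. A leaf of
$\alpha$ that runs into a gap of $\beta$ is erased, and its place in
the window at $0$ becomes part of a gap. The result is again linear.

\subsection{Stabilization}

Take an annulus with one band running straight across and attach a
handle to the complementary region. This is the element
$G\in\LGtree(1)$. Alternatively, slit the band at a position
$b\in(0,1)$ and join the slit by a tube to the region containing the
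two marked points. This is $H_b\in\LGtree(1)$. The \emph{stabilizing
elements} are $G$, the $H_b$, and their conjugates by rotations of
the window. The conjugates differ only in the position of the handle
or tube, and they also lie in $\LGtree(1)$.

The space $\Fat\St\LGtree(n)$ is the quotient of $\Fat\LGtree(n)$ by
the equivalence relation generated by $\alpha\sim S\circ_1\alpha$
for all stabilizing elements $S$. Likewise $\St\LGtree(n)$ is the
quotient of $\LGtree(n)$. In \cite{K} one first stabilizes all arc
systems, linear or not, and then takes the image of the linear ones.
This gives the same space, because linearity is a closed condition
which holds for $S\circ_1\alpha$ exactly when it holds for $\alpha$.

\subsection{The filtration}

For a word $u$ and two labels $i\neq j$, let $s_{ij}$ be the number
of changes of letter in the subword formed by all the $i$'s and
$j$'s. For instance, $12321$ has $s_{12}=2$. For an arc system with
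positive weights, these numbers are read off from its sequence.
Stabilization does not change them, and $\Fat\St\LGtree_k$ and
$\St\LGtree_k$ are defined by
\[
s_{ij}\leq k\quad\text{for all } i\neq j.
\]
In \cite{K} this condition is phrased as the existence of integers
$0\leq\mu_{ij}<k$ and a total order of the labels such that each
pair $i,j$ lies in the closed cell given by $\mu_{ij}+2$ alternating
arcs, starting with the earlier label. That condition implies
$s_{ij}\leq\mu_{ij}+1\leq k$. For the converse take
$\mu_{ij}=s_{ij}-1$ and order the labels by first appearance.

\section{The operad $\Step$}

\subsection{Step functions}

Let $\Step(n)$ be the set of functions $f:[0,1)\to\{0,\dots,n\}$
which take each of the values $1,\dots,n$ and are constant on the
members of some finite partition into intervals $[a,b)$. We call
these intervals \emph{blocks}, and the values $1,\dots,n$
\emph{labels}. Write $|f|_i$ for the length of $f^{-1}(i)$.

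For a word $v=v_1\cdots v_r$ in $0,\dots,n$, let $\Delta_v$ be the
set of points $t$ in the simplex $\Delta^{r-1}$ with
$\sum_{v_a=i}t_a>0$ for every label $i$. Let $q_v(t)$ be the
function whose successive blocks have lengths $t_a$ and values
$v_a$. We give $\Step(n)$ the quotient topology from
$\coprod_v\Delta_v$. It is Hausdorff, since the continuous functions
$f\mapsto|f^{-1}(i)\cap[0,t)|$ separate points. The group $\Sn$ acts
by permuting the labels, and the action is free since every label
occurs.

For a label $i$, let $\pi^f_i:f^{-1}(i)\to[0,1)$ be the increasing
bijection which pushes the blocks of $i$ together and rescales them
by $1/|f|_i$. Define
\[
(f\circ_i g)(t)=
\begin{cases}
g(\pi_i^f(t))&\text{if } f(t)=i,\\
f(t)&\text{otherwise,}
\end{cases}
\]
where the labels are renumbered as usual and $0$ stays $0$.

\begin{lem}
$\Step$ is a topological operad, and $\Step(0)$ is a point.
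\end{lem}

\begin{proof}
The unit is the constant function $1$, and $\Step(0)$ consists of
the constant function $0$. Equivariance is clear, as is the fact
that insertions at different labels commute. Associativity follows
from $\pi_j^{f\circ_ig}=\pi_j^g\pi_i^f$ for labels $j$ of $g$.

Let $f=q_v(t)$ have blocks $J_a$ and let $g=q_{v'}(t')$ have blocks
$K_b$. Replace each $i$ in $v$ by a copy of $v'$. Then $f\circ_ig$ is
represented on this word, the $b$--th letter of the copy replacing
$v_a$ having length $|f|_i\cdot|\pi_i^f(J_a)\cap K_b|$. This is
continuous in $(t,t')$. Products of quotient maps of compactly
generated spaces are quotient maps, so $\circ_i$ is continuous.
\end{proof}

The numbers $s_{ij}(f)$ are read off from the non--empty blocks of
$f$. Let $\Step_k(n)\subset\Step(n)$ be the subspace on which they
are all at most $k$.

\subsection{Classifying the stable elements}

\begin{prop}\label{iso}
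Gluing descends to $\Fat\St\LGtree$, and reading the window at $0$
is an isomorphism of topological operads $\Fat\St\LGtree\cong\Step$.
It takes $\Fat\St\LGtree_k$ to $\Step_k$. In the same way
$\St\LGtree$ is identified with the suboperad of functions that omit
the value $0$.
\end{prop}

\begin{proof}
Put
\[
\rho(\alpha)=q_{0u_10\cdots u_r0}
(\gamma_0,w_1,\gamma_1,\dots,w_r,\gamma_r).
\]
This respects i)--iii), the permutations and the numbers $s_{ij}$.
If $f=\rho(\alpha)$, then by linearity the leaves carry $f^{-1}(i)$
to the rescaled window at $i$ by the map $\pi_i^f$. Hence
$\rho(\alpha\circ_i\beta)=\rho(\alpha)\circ_i\rho(\beta)$. A
stabilizing element has arity one and no gaps, so $\rho$ sends it to
the unit. Thus $\rho$ is constant on stable classes. It remains to
show that $\rho$ is a quotient map and that each fiber is a single
stable class.

Let $N\subset F$ be the union of collars of the boundary circles and
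thin strips along the arcs. Together with its orientation, arcs and
marked points, $N$ depends only on the sequence $u$. Indeed $u$
specifies the circles to which the strips are attached and, by
linearity, the order of attachment. Building $N$ from $u$ and
capping its other boundary circles with discs shows that every
sequence occurs. Any $q_v$ factors through $q_{0u_10\cdots u_r0}$ by
a linear map, where $u$ is $v$ with its zeros deleted. So every $q_v$
lifts continuously through $\rho$, and $\rho$ is a quotient map.

Suppose that $\rho(\alpha)=\rho(\beta)$. After deleting arcs by ii)
and splitting bands by iii), we may assume that $\alpha$ and $\beta$
have the same sequence, the same positive weights and the same gaps.
In particular they have the same $N$. For $1\leq a<r$, compose both
with $H_b$, where $b$ is the position at which the $a$--th band ends.
This leaves $N$ unchanged and joins the region between $e_a$ and
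$e_{a+1}$ by a tube to the region containing the marked point of
$\del_0$. Every complementary region meets $\del_0$, because both
sides of every arc do. So the complement of $N$ is now connected in
both surfaces. Composing with $G$ adds a handle to it, so we can
also make the two genera equal. By the classification of compact
oriented surfaces, the identity of $N$ then extends to an
orientation preserving homeomorphism. Hence $\alpha\sim\beta$.

The same argument applies when all gaps are zero.
\end{proof}

\subsection{Separating two labels}

\begin{df}
For labels $i\neq j$ and $m\geq1$, we say that $i\to_m j$
\emph{holds in $f$} if either $s_{ij}(f)<m$, or $s_{ij}(f)=m$ and $i$
first appears before $j$ does.
\end{df}

Equivalently, $[0,1)$ can be cut into $m+1$ consecutive intervals,
possibly empty, so that $i$ occurs only in the odd--numbered ones and
$j$ only in the even--numbered ones. From this second description we
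see that $i\to_mj$ survives when blocks are rescaled or deleted, as
long as both labels remain. It also survives when a block of $i$ is
inserted ahead of all blocks of $i$ and $j$.

The relations are inherited under composition in the following
sense. For a label $a$ of $f\circ_ig$, let $\bar a$ be the label of
$f$ from which it comes, so that $\bar a=i$ for the labels of $g$.
Then
\begin{equation}\label{inherit}
a\to_m b\text{ holds in } f\circ_ig\quad\text{if}\quad
\begin{cases}
\bar a=\bar b=i\text{ and } a\to_mb\text{ holds in } g,\text{ or}\\
\bar a\neq\bar b\text{ and }\bar a\to_m\bar b\text{ holds in } f.
\end{cases}
\end{equation}
In the first case $a$ and $b$ alternate exactly as they do in $g$.
In the second they occupy subsets of $f^{-1}(\bar a)$ and
$f^{-1}(\bar b)$, so the same cuts work. Since $s_{ij}\leq k$ means
that $i\to_kj$ or $j\to_ki$, it follows that $\Step_k$ is a suboperad.

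\subsection{A finite CW model}

For $n\geq1$, let $X_k(n)\subset\Step_k(n)$ consist of the functions
with $|f|_i=1/n$ for every label $i$. Such functions omit the value
$0$.

\begin{lem}\label{cw}
There is an equivariant deformation retraction of $\Step_k(n)$ onto
$X_k(n)$ which changes none of the relations $i\to_mj$ and preserves
the subspace of functions omitting $0$. The space $X_k(n)$ is a
finite CW complex in which each condition $i\to_mj$ defines a
subcomplex.
\end{lem}

\begin{proof}
At time $\tau\in[0,1]$, multiply the lengths of the blocks of $0$ by
$1-\tau$ and those of the blocks of a label $i$ by
$1-\tau+\tau/(n|f|_i)$. The total length remains $1$, and this is
the required deformation.

Each $f\in X_k(n)$ has a unique word $u=u_1\cdots u_r$ of maximal
blocks. Any two neighboring letters contribute to some $s_{ij}$, so
$r\leq1+k\binom n2$ and only finitely many words occur. The points
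of $\Delta_u$ giving every label length $1/n$ form a product of
simplices of dimension $r-n$. The map $q_u$ takes its interior
bijectively to the functions with word $u$, and its boundary to
functions with shorter words. Since $X_k(n)$ is Hausdorff, these are
the characteristic maps of a CW structure. A relation $i\to_mj$
depends only on the word and survives the deletion of blocks, so it
defines a subcomplex.
\end{proof}

\section{The $E_k$ and $E_\infty$ structures}

\subsection{The operad of compatible pairs}

Fix $k\geq1$. An element of $\C_k(n)$ is an $n$--tuple $c$ of
disjoint non--empty boxes
$c_i=\prod_{m=1}^k(c^-_{im},c^+_{im})\subset(0,1)^k$, and
$c\circ_ic'$ is obtained by rescaling $c'$ into $c_i$. Let
$\Conf_k(n)$ be the space of $n$--tuples $x$ of distinct points
$x_i=(x_{i1},\dots,x_{ik})$ of $(0,1)^k$. For $1\leq m\leq k$ we say
that
\[
i\to_mj\text{ holds in } c\text{ if } c^+_{im}\leq c^-_{jm},\qquad
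i\to_mj\text{ holds in } x\text{ if } x_{im}<x_{jm}.
\]
Two boxes are disjoint, or two points distinct, exactly when some
such relation holds between them. The map $z:\C_k(n)\to\Conf_k(n)$
that takes boxes to their centers preserves the relations. It is a
homotopy equivalence \cite[Theorem 4.8 and its proof]{May}.

\begin{df}
Let $y$ be an element of $\C_k(n)$ or of $\Conf_k(n)$. We call
$f\in\Step_k(n)$ and $y$ \emph{compatible} if every two distinct
labels can be named $i,j$ in such a way that, for some $m\leq k$, the
relation $i\to_mj$ holds in both $f$ and $y$. We call this relation
a \emph{witness} for the two labels. Put
\[
\Z_k(n)=\{(f,c)\in\Step_k(n)\times\C_k(n):
f\text{ and } c\text{ are compatible}\}.
\]
\end{df}

\begin{ex}
Let $k=n=2$. A function with word $121$ is compatible with the
configurations in which square $1$ lies below square $2$. A function
with word $12$ is compatible with those in which square $1$ lies
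below, above or to the left of square $2$.
\end{ex}

\begin{lem}\label{suboperad}
$\Z_k$ is a suboperad of $\Step_k\times\C_k$.
\end{lem}

\begin{proof}
Compatibility is invariant under permutations and is vacuous in
arities $0$ and $1$. The rule \eqref{inherit} also holds for cubes,
since rescaling preserves the relations and the inserted boxes lie
inside $c_i$. So two labels of $(f\circ_if',c\circ_ic')$ inherit a
witness from $(f',c')$ if both come from there, and from $(f,c)$
otherwise.
\end{proof}

\subsection{Two contractions}
In this subsection $n\geq1$.

\begin{lem}\label{overstep}
Let $Y$ be $\C_k(n)$ or $\Conf_k(n)$. For every $f\in\Step_k(n)$,
the space of $y\in Y$ compatible with $f$ is contractible.
\end{lem}

\begin{proof}
Number the labels in order of first appearance in $f$. For $i<j$, the
relations that hold in $f$ are then $i\to_mj$ for $m\geq s_{ij}$ and
$j\to_mi$ for $m>s_{ij}$. Let $y^*$ consist of the diagonal boxes
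$(\frac{i-1}n,\frac in)^k$, or of their centers. In $y^*$ we have
$i\to_mj$ for all $i<j$ and all $m$, so $y^*$ is compatible with $f$.

Move $y$ to $y^*$ in steps $l=1,\dots,k$, where step $l$ moves all
$l$--th coordinates linearly to those of $y^*$. We check that a pair
$i<j$ which has a witness at the start of step $l$ has one
throughout. Put $s=s_{ij}$. If $s<l$, then $i\to_sj$ is a witness,
since the $s$--th coordinates are already those of $y^*$. If
$s\geq l$, the initial witness has an index $m\geq s\geq l$. For
$m>l$ it is not affected. For $m=l$ we have $m=s$, so the witness is
$i\to_lj$. This is a linear inequality which holds at both ends of
the step, and hence throughout.

In particular the boxes stay disjoint, or the points distinct, and
we have a contraction of the given space.
\end{proof}

\begin{lem}\label{overpoint}
For every $x\in\Conf_k(n)$, the space of $f\in X_k(n)$ compatible
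with $x$ is contractible.
\end{lem}

\begin{proof}
Let $m_{ij}$ be the last coordinate in which $x_i$ and $x_j$ differ.
Number the points lexicographically, reading coordinates from last to
first, so that $i\to_{m_{ij}}j$ holds in $x$ for all $i<j$. Any other
relation between $i$ and $j$ in $x$ has an index less than $m_{ij}$.
If such a relation holds in $f$, then $s_{ij}(f)<m_{ij}$, and so
$i\to_{m_{ij}}j$ holds in $f$ as well. Therefore $f$ is compatible
with $x$ if and only if
\begin{equation}\label{fiber}
i\to_{m_{ij}}j\text{ holds in } f\text{ for all } i<j.
\end{equation}
The function $f^*\in X_k(n)$ with word $12\cdots n$ satisfies
\eqref{fiber}.

Move $f$ to $f^*$ in steps $l=1,\dots,n$. Before step $l$, the
function agrees with $f^*$ on $[0,\frac{l-1}n)$. At time $\tau$ of
that step, shrink every block of $l$ by the factor $1-\tau$ and
insert a new block of $l$ of length $\tau/n$ at $\frac{l-1}n$. The
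functions to which the step applies form a subcomplex, and on each
of its closed cells the new block lengths are continuous in the old
ones and in $\tau$. So the step is continuous.

The step preserves \eqref{fiber}. Pairs not involving $l$ are not
affected. A label $i<l$ stays entirely ahead of $l$. For $j>l$ the
new block lies ahead of all blocks of $l$ and $j$, so
$l\to_{m_{lj}}j$ survives.
\end{proof}

\subsection{From fibers to projections}

We use the following case of the gluing theorem for homotopy
equivalences \cite[Theorem 1]{tD}. \emph{Let $p:E\to B$ be a map of
metrizable spaces, and let $E=E_1\cup E_2$ and $B=B_1\cup B_2$ be open
covers with $p(E_i)\subset B_i$. If $E_1\to B_1$, $E_2\to B_2$ and
$E_1\cap E_2\to B_1\cap B_2$ are homotopy equivalences, then so is
$p$.}

\begin{lem}\label{relation}
Let $X$ be a finite CW complex, $Y$ a metrizable space and
$R\subset X\times Y$ a subspace. Write $R_x=\{y:(x,y)\in R\}$ and
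$R^y=\{x:(x,y)\in R\}$. Assume that every $R^y$ is a subcomplex.
\begin{itemize}
\item[a)] If every $R_x$ is contractible, then $R\to X$ is a homotopy
equivalence.
\item[b)] If every $R^y$ is contractible and every $R_x$ is open,
then $R\to Y$ is a homotopy equivalence.
\end{itemize}
\end{lem}

\begin{proof}
By assumption $R_x$ depends only on the open cell containing $x$.
Call a deformation in $X$ \emph{descending} if no point ever leaves a
subcomplex that contains it. Applied to the first coordinate, such a
deformation preserves $R$. If $e$ is an open cell with center $o$ and
$X\setminus e$ is a subcomplex, then pushing radially away from $o$
is a descending deformation retraction of $X\setminus\{o\}$ onto
$X\setminus e$.

a) We use induction on the number of cells, starting with
$X=\emptyset$. Take $e$ of top dimension and cover $X$ by $e$ and
$X\setminus\{o\}$. Over $e$ and over $e\setminus\{o\}$, the space $R$
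is a product with the contractible space $R_o$. The projection over
$X\setminus\{o\}$ retracts radially to the projection over
$X\setminus e$, which is a homotopy equivalence by induction. Now
apply the gluing theorem.

b) Every subcomplex $L$ has an open neighborhood $N$ with a
descending deformation retraction onto $L$. Indeed, if $L\neq X$,
take $e$ of top dimension among the cells outside $L$, choose such a
neighborhood in $X\setminus e$ by induction, and take its preimage
under the radial retraction.

We now use induction on the number of distinct subcomplexes $R^y$,
starting with $Y=\emptyset$. Let $L$ be a minimal one, let $N$ be as
above, and put
\[
U=\{y:L\subset R^y\}=\bigcap_{x\in L}R_x,\qquad
V=\{y:R^y\not\subset L\}=\bigcup_{x\notin L}R_x.
\]
Both sets are open, as there are only finitely many distinct $R_x$.
If $y\notin V$, then $R^y=L$ by minimality. Hence $Y=U\cup V$, and $R$
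is covered by the open sets
\[
E_1=R\cap(N\times U),\qquad E_2=R\cap(X\times V).
\]
The map $E_2\to V$ is a homotopy equivalence by induction, since $L$
does not occur over $V$. The deformation of $N$ retracts $E_1$ onto
$L\times U$ and $E_1\cap E_2$ onto $L\times(U\cap V)$. Since $L$ is
contractible, $E_1\to U$ and $E_1\cap E_2\to U\cap V$ are homotopy
equivalences. The gluing theorem applies again.
\end{proof}

\subsection{Identifying the operads}

\begin{thm}\label{main}
For every $k\geq1$ the projections
\[
\Fat\St\LGtree_k\cong\Step_k\longleftarrow\Z_k\longrightarrow\C_k
\]
are equivalences of operads, and $\Fat\St\LGtree_k$ is an $E_k$
operad. The operad $\Fat\St\LGtree$ is an $E_\infty$ operad.
\end{thm}

\begin{proof}
By Proposition \ref{iso} we may work with $\Step$, on which the
symmetric groups act freely. The projections are maps of operads by
Lemma \ref{suboperad}. In arity $0$ all the spaces are points, so let
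$n\geq1$ and $X=X_k(n)$.

Let $R\subset X\times\C_k(n)$ and $R'\subset X\times\Conf_k(n)$ be
the spaces of compatible pairs. The deformation of Lemma \ref{cw}
retracts $\Step_k(n)$ onto $X$. Applied to the first coordinate, it
retracts $\Z_k(n)$ onto $R$. So it suffices to treat the top row of
the commutative diagram
\[
\begin{CD}
X @<<< R @>>> \C_k(n)\\
@| @VV{1\times z}V @VV{z}V\\
X @<<< R' @>>> \Conf_k(n).
\end{CD}
\]
Compatibility with a fixed configuration defines a subcomplex of $X$,
since it is an intersection of unions of conditions $i\to_mj$. By
Lemmas \ref{overstep} and \ref{relation} a), both arrows to $X$ are
homotopy equivalences. Hence so is $1\times z$. Compatibility with a
fixed $f$ is an open condition on $\Conf_k(n)$, since it is given by
strict inequalities. By Lemmas \ref{overpoint} and \ref{relation} b),
the map $R'\to\Conf_k(n)$ is a homotopy equivalence. As $z$ is one
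too, so is $R\to\C_k(n)$.

Finally, $\Step(n)$ is contracted by squeezing $f$ into $[\tau,1)$
and filling $[0,\tau)$ with equal blocks labeled $1,\dots,n$. In
coordinates this is
\[
(q_v(t),\tau)\longmapsto
q_{12\cdots n\,v}\bigl(\tau/n,\dots,\tau/n,(1-\tau)t\bigr).
\]
Thus $\Step$ is an $E_\infty$ operad.
\end{proof}

\begin{cor}
The operad $\{\St\LGtree_k(n)\}_{n>0}$ is equivalent to
$\{\C_k(n)\}_{n>0}$, and $\St\LGtree$ is an $E_\infty$ operad without
a $0$--term.
\end{cor}

\begin{proof}
By Proposition \ref{iso} and Lemma \ref{cw}, both $\St\LGtree_k(n)$
and $\Step_k(n)$ deformation retract onto $X_k(n)$. So the inclusion
of the first in the second is an equivalence in positive arities.
The contraction of $\Step(n)$ above preserves the functions omitting
$0$.
\end{proof}

\begin{rmk}
The usual inclusion $\C_k\subset\C_{k+1}$, which multiplies each box
by $(0,1)$, preserves witnesses. Hence $\Z_k\subset\Z_{k+1}$, and the
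equivalences of Theorem \ref{main} commute strictly with the two
filtrations.
\end{rmk}

\begin{rmk}\label{equivariant}
Some authors require equivalences to be $\Sn$--homotopy equivalences.
Ours have this property for a general reason. Since the deformation
in Lemma \ref{cw} is equivariant, we need only consider an
equivariant map $P\to Q$ of free metrizable $\Sn$--spaces which is a
homotopy equivalence. By \cite[Theorem 3.3]{Dold}, a map over a base
is a fiber homotopy equivalence if it is one over each member of a
numerable cover. This applies to
$E\Sn\times_{\Sn}P\to E\Sn\times_{\Sn}Q$ over $B\Sn$, to
$E\Sn\times_{\Sn}P\to P/\Sn$ over $P/\Sn$, and to the same map for
$Q$. Pulling back to the $\Sn$--coverings shows that the three maps
$P\leftarrow E\Sn\times P\to E\Sn\times Q\to Q$ are $\Sn$--homotopy
equivalences. Hence so is $P\to Q$.
\end{rmk}

\end{document}
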